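\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\p}{\mathbb P}
\newcommand{\II}{\mathrm{II}}
\newcommand{\wh}{\widehat}
\renewcommand{\sec}{\mathbb{S}ec}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\newtheorem{Corollary}[thm]{Corollary}
\newtheorem{Statement}[thm]{Statement}
\theoremstyle{definition}
\newtheorem{Notation}[thm]{Notation}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}

\begin{document}
\title{Joins and the identifiability of projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\p^N$ be an irreducible variety of dimension $n$ whose $(h+2)$-secant variety has dimension $(h+2)n+h+1$, where $h\geq 2$. We prove, with no assumption on the Gauss map, that $X$ is $h$-identifiable if and only if it is not a join, and we compute its $h$-secant degree. In general $h+2$ cannot be lowered to $h+1$: in every dimension $n\geq 4$ we give a counterexample, with $h=2$, to the identifiability criterion of Massarenti and Mella. We show that $h+1$ does suffice for surfaces, for varieties with finitely many lines through a general point, and for all Segre--Veronese varieties.
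\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider an irreducible and non-degenerate variety $X\subset\p^N$ of dimension $n$. Its $h$-secant variety $\sec_h(X)$ is swept out by the spans of $h$ points of $X$. One calls $X$ $h$-defective if $\dim\sec_h(X)<\min\{hn+h-1,N\}$, and $h$-identifiable if a general point of $\sec_h(X)$ lies on only one such span. The number of spans through a general point, when finite, is the $h$-secant degree of $X$.

By Terracini's lemma defectiveness is a question of linear algebra, while identifiability is a global property. It is therefore desirable to deduce the second from the absence of the first. Building on the theory of contact loci \cite{CC02, CC10, CO12}, criteria of this kind were given in \cite{BBC18} and \cite{CM23}. The strongest one in the literature is due to A. Massarenti and M. Mella.

\begin{Statement}[{\cite[Theorem 1.5]{MM24}}]\label{MM}
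If $(h+1)n+h\leq N$, the Gauss map of $X$ is non-degenerate, and $X$ is not $(h+1)$-defective, then $X$ is $h$-identifiable.
\end{Statement}

Some assumption besides non-defectiveness is needed, since a secant variety is never $h$-identifiable for $h\geq 2$ \cite[Proposition 2.11]{MM24}. The aim of this paper is to remove the assumption on the Gauss map and to determine all the exceptions. It turns out that the numerical hypothesis has to be corrected as well.

\begin{thm}\label{mainA}
For every $n\geq 4$ there is an irreducible and non-degenerate variety $X\subset\p^N$ of dimension $n$, with $3n+2\leq N$, which has non-degenerate Gauss map, is not $3$-defective, and is not $2$-identifiable. For $n=4$ one can take $N=14$. In particular, Statement \ref{MM} is false for $h=2$.
\end{thm}

The argument given for Statement \ref{MM} treats all values of $h$ alike, so we make no use of it. Remark \ref{gap} locates the step that fails.

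Our main result says that with one more secant the only obstruction to identifiability is the obvious one. We say that $X$ \emph{is a join} if $X=J(Y,Z)$ for non-empty irreducible varieties $Y,Z$, possibly equal. A join $J(Y_1,\dots,Y_r)$ is \emph{direct} if it has dimension $\sum\dim Y_i+r-1$, and an irreducible variety is \emph{indecomposable} if it is not a direct join of two varieties.

\begin{thm}\label{mainB}
Let $X\subset\p^N$ be an irreducible and non-degenerate variety of dimension $n$, and let $h\geq 2$. Assume that
\begin{itemize}
\item[-] $(h+2)n+h+1\leq N$;
\item[-] $X$ is not $(h+2)$-defective.
\end{itemize}
Then $X$ is $h$-identifiable if and only if it is not a join.

More precisely, $X$ is in a unique way a direct join of indecomposable varieties. If the distinct ones occur with multiplicities $r_1,\dots,r_s$, then the $h$-secant degree of $X$ is
$$\frac{1}{h!}\prod_{c=1}^s\frac{(hr_c)!}{(r_c!)^h}.$$
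\end{thm}

A join has degenerate Gauss map, by Terracini's lemma. So Theorem \ref{mainB} contains Statement \ref{MM} with $h+2$ in place of $h+1$, and by Theorem \ref{mainA} no smaller shift works for all $h$. It also gives identifiability for varieties with degenerate Gauss map, see Corollary \ref{tangential}. The same method applies to sums of points taken from different varieties.

\begin{thm}\label{mainC}
Let $Y_1,\dots,Y_r\subset\p^N$ be indecomposable varieties such that $J(Y_1,\dots,Y_r,Y_i,Y_j)$ is direct for all $i,j$. Then a general vector of the cone over $J(Y_1,\dots,Y_r)$ can be written as $y_1+\dots+y_r$, with $y_i$ in the cone over $Y_i$, in only one way, up to permuting summands for which the varieties $Y_i$ coincide.
\end{thm}

Here one additional factor is not enough, for any $r\geq 2$, see Remark \ref{sharp}. Next, we describe what can be saved under the original numerical hypothesis. Let $\gamma_h$ be the dimension of the general $h$-tangential contact locus, so that $\gamma_1$ is the dimension of a general fiber of the Gauss map.

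\begin{thm}\label{mainD}
Let $X\subset\p^N$ be an irreducible and non-degenerate variety of dimension $n$, and let $h\geq 2$. Assume that $(h+1)n+h\leq N$ and that $X$ is not $(h+1)$-defective. Then:
\begin{itemize}
\item[(a)] a general $(h-1)$-tangential projection of $X$ is birational onto its image;
\item[(b)] a general $h$-tangential contact locus is a union of $h$ linear spaces;
\item[(c)] if $\gamma_h=\gamma_1$, then $X$ is $h$-identifiable if and only if it is not a join.
\end{itemize}
The equality $\gamma_h=\gamma_1$ holds whenever a general Gauss fiber lies in only finitely many $(\gamma_1+1)$-planes contained in $X$. In particular it holds if $n\leq 2$, or if there are finitely many lines of $X$ through a general point.
\end{thm}

From (a) and (b) we recover Statement \ref{MM} for the varieties to which it is most often applied.

\begin{thm}\label{mainE}
Statement \ref{MM} holds for every Segre--Veronese variety and every $h$.
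\end{thm}

One case is left open. For $h\geq 3$ we do not know whether the condition $\gamma_h=\gamma_1$ can be dropped from Theorem \ref{mainD} (c). For $h=2$ it cannot, by Theorem \ref{mainA}.

\subsection*{Organization of the paper}
We work over $\C$, and we quote \cite{BBC18, CM23, MM24} with the numbering of their arXiv versions. Section \ref{sec2} fixes the notation and contains the proof of Theorem \ref{mainA}. In Section \ref{sec3} we attach finite dihedral groups to a pair of decompositions of a point, and deduce Theorems \ref{mainB} and \ref{mainC}. Theorem \ref{mainD} is proved in Section \ref{sec4}. Section \ref{sec5} contains Theorem \ref{mainE} and an application to tangential varieties.

\section{Counterexamples to the identifiability criterion}\label{sec2}

Write $\p^N=\p(V)$, and let $\wh X\subset V$ be the affine cone over a variety $X$. For a smooth point $x\in\wh X$ we denote by $T_x\subset V$ the tangent space to $\wh X$ at $x$. It is a vector subspace containing $x$.

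Given non-empty irreducible varieties $Y_1,\dots,Y_r$, the cone over $J(Y_1,\dots,Y_r)$ is the closure of the image of the \emph{sum map}
$$\wh Y_1\times\dots\times\wh Y_r\longrightarrow V,\qquad (y_1,\dots,y_r)\mapsto y_1+\dots+y_r.$$
The points of its fiber over $p$ are the \emph{decompositions} of $p$. The join is direct if and only if the sum map is generically finite, that is, if and only if the sum $T_{y_1}+\dots+T_{y_r}$ is direct for general $y_i\in\wh Y_i$. In this case every decomposition of a general $p$ is a general point of $\prod\wh Y_i$. A direct join remains direct if we omit some of its factors, or if we replace a factor by varieties of which it is the direct join.

\begin{Definition}
We say that $X$ is \emph{$k$-direct} if the join of $k$ copies of $X$ is direct. Equivalently, $kn+k-1\leq N$ and $X$ is not $k$-defective.
\end{Definition}

\begin{Remark}\label{degree}
If $X$ is non-degenerate and $(h+1)$-direct, then $h\leq N-n$. By the general position theorem the span of $h$ general points of $X$ contains no further point of $X$. So the $h$-secant degree is the degree of the sum map of $\wh X^h$ onto its image, divided by $h!$.
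\end{Remark}

The counterexamples rest on the fact that the trapezoidal rule is exact for linear functions. For $e(t)=(1,t,t^2)\in\C^3$ it reads
\begin{equation}\label{trap}
e'(t_1)+e'(t_2)=\frac{2}{t_1-t_2}\big(e(t_1)-e(t_2)\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{mainA}]
Let $Y\subset\p(\C^6)$ be the rational normal quintic, parametrized by $c(t)=(1,t,\dots,t^5)$, and let $Z\subset\p(V_Z)$ be the Veronese embedding of degree five of $\p^{n-3}$. For both varieties the tangent spaces at any three distinct points are independent. Indeed, if $\ell_2,\ell_3$ are general linear forms vanishing at the second and at the third point, the quintics $\ell\ell_2^2\ell_3^2$ are singular at these points and have arbitrary first jet at the first one.

Let $w_0,\dots,w_{n-3}$ be coordinates on $\p^{n-3}$, and let $Q$ be the quadratic form on $V_Z$ which is the product of the two coordinates corresponding to $w_0^5$ and $w_0^4w_1$. Since $w_1/w_0$ is not a square in the function field of $\wh Z$, neither is $Q$. Hence
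$$\widetilde Z=\{(z,\lambda)\in\wh Z\times\C^*\ |\ \lambda^2=Q(z)\}$$
is irreducible. It is an \'etale double cover of an open subset of $\wh Z$. Set $V=\C^6\oplus V_Z\oplus\C^3$, and let $\wh X\subset V$ be the closure of the set of vectors
\begin{equation}\label{param}
x=\big(\mu c(t),\ z,\ \kappa e(t)+\lambda e'(t)\big),\qquad \mu\in\C^*,\quad t,\kappa\in\C,\quad (z,\lambda)\in\widetilde Z.
\end{equation}
The parametrization is injective, so $\wh X$ is an irreducible cone of dimension $3+(n-2)=n+1$. By varying $\mu$ and $\kappa$ we see that its span contains $\C^6$ and $\C^3$, and hence is $V$. For $n=4$ we have $\dim V=15$, and $X\subset\p^{14}$ is parametrized by
$$\big[\,\mu c(t):\nu c(\rho^2):\kappa:\kappa t+\nu\rho:\kappa t^2+2\nu\rho t\,\big].$$

At a general point (\ref{param}) the space $T_x$ is spanned by the three vectors
\begin{equation}\label{three}
(c(t),0,0),\qquad (0,0,e(t)),\qquad \big(\mu c'(t),0,\kappa e'(t)+\lambda e''(t)\big),
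\end{equation}
and by the vectors $(0,v,d\lambda(v)e'(t))$ with $v\in T_z\wh Z$. Thus $T_x$ projects onto $T_{c(t)}\wh Y\oplus T_z\wh Z$, and the kernel of this projection is spanned by $(0,0,e(t))$.

\smallskip
\emph{The variety $X$ is $3$-direct.} Let $x_1,x_2,x_3\in\wh X$ be general, and suppose that $v_1+v_2+v_3=0$ with $v_i\in T_{x_i}$. Since three tangent spaces of $Y$, and of $Z$, are independent, each $v_i$ projects to zero in $\C^6\oplus V_Z$. So $v_i$ is a multiple of $(0,0,e(t_i))$. The vectors $e(t_1),e(t_2),e(t_3)$ are independent, and therefore all the $v_i$ vanish.

\smallskip
\emph{The Gauss map of $X$ is non-degenerate.} The projections of $T_x$ to $\C^6$ and to $V_Z$ determine $t$ and $[z]\in Z$. The vectors of $T_x$ with zero component in $V_Z$ are the combinations of (\ref{three}). Since $e(t),e'(t),e''(t)$ form a basis of $\C^3$, exactly one of these vectors has the form $(c'(t),0,ae'(t)+be''(t))$, and for it $a=\kappa/\mu$ and $b=\lambda/\mu$. So $T_x$ determines these two ratios. Finally, the equation $Q(z/\mu)=b^2\neq 0$ leaves two possibilities for $z/\mu$. Hence $T_x$ determines $[x]\in X$ up to finitely many choices.

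\smallskip
\emph{The variety $X$ is not $2$-identifiable.} Take two general points $x_i=(\mu_ic(t_i),z_i,\kappa_ie(t_i)+\lambda_ie'(t_i))$, put $\delta=2(\lambda_1+\lambda_2)/(t_1-t_2)$, and set
\begin{align*}
x_1'&=\big(\mu_1c(t_1),\ z_2,\ (\kappa_1+\delta)e(t_1)-\lambda_2e'(t_1)\big),\\
x_2'&=\big(\mu_2c(t_2),\ z_1,\ (\kappa_2-\delta)e(t_2)-\lambda_1e'(t_2)\big).
\end{align*}
These are points of $\wh X$, because $(z_i,-\lambda_i)\in\widetilde Z$. The first two components of $x_1'+x_2'-x_1-x_2$ vanish. The third one is
$$\delta\big(e(t_1)-e(t_2)\big)-(\lambda_1+\lambda_2)\big(e'(t_1)+e'(t_2)\big),$$
which vanishes by (\ref{trap}). So $x_1+x_2=x_1'+x_2'$, while $x_1'\notin\{x_1,x_2\}$. We conclude by Remark \ref{degree}.
\end{proof}

These varieties are singular. Indeed, the Zariski tangent space of $\wh X$ at $(0,0,e(t))$ projects onto $V_Z$, and $\dim V_Z>n+1$.

\section{Identifiability and joins}\label{sec3}

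Suppose that a point has two decompositions, and add to it a second copy of one summand from each. Exchanging a summand with its copy is an involution that preserves the total sum. We get two involutions with a common fixed point, and non-defectiveness forces their product to have finite order.

\begin{Lemma}\label{order}
Let $f$ be a generically finite rational map defined on an irreducible variety $A$. Let $g$ be a germ of biholomorphism of $A$ at a smooth point $a$, such that $g(a)=a$ and $f\circ g=f$ wherever both sides are defined. Then $g$ has finite order.
\end{Lemma}
\begin{proof}
There are an integer $D$ and a dense Zariski open subset $A^\circ\subset A$ on which $f$ is defined and has fibers with at most $D$ points. For $z$ in a dense subset of a small neighborhood of $a$, the points $z,g(z),\dots,g^D(z)$ lie in $A^\circ$. They belong to the same fiber, so two of them coincide, and $g^{D!}(z)=z$.
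\end{proof}

The next lemma is the heart of the proof. It combines two classical facts: the appearance of the numbers $4\cos^2\theta$ in finite dihedral groups, and the elementary lower bound for the trace of a totally positive algebraic integer.

\begin{Lemma}\label{linalg}
Let $T=\bigoplus_iT_i=\bigoplus_jT_j'$ be two decompositions of a finite dimensional complex vector space, with projections $E_i$ and $E_j'$.
\begin{itemize}
\item[(a)] If $\sum_{i,j}\dim E_i(T_j')\leq\dim T$, then $T=\bigoplus_{i,j}(T_i\cap T_j')$.
\item[(b)] Consider the involutions of $T\oplus T_i\oplus T_j'$ given by
\begin{align*}
\sigma(w,u,u')&=(w-E_iw+u,\ E_iw,\ u'),\\
\sigma'(w,u,u')&=(w-E_j'w+u',\ u,\ E_j'w).
\end{align*}
If $\sigma\sigma'$ has finite order for all $i,j$, then $T=\bigoplus_{i,j}(T_i\cap T_j')$.
\end{itemize}
\end{Lemma}
\begin{proof}
We always have $T_j'\subset\bigoplus_iE_i(T_j')$. Under the hypothesis of (a) all these inclusions are equalities. Then $E_i(T_j')=T_i\cap T_j'$, and (a) follows.

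For (b) fix $i,j$, and let $\alpha:T_j'\to T_i$ and $\beta:T_i\to T_j'$ be the restrictions of $E_i$ and $E_j'$. Embed $T_i\oplus T_j'$ in $T\oplus T_i\oplus T_j'$ by $(v,v')\mapsto(v+v',-v,-v')$. The image is stable under both involutions, and on it
$$\sigma=\begin{pmatrix}-1&-\alpha\\0&1\end{pmatrix},\qquad
\sigma'=\begin{pmatrix}1&0\\-\beta&-1\end{pmatrix}.$$
Setting $M=\sigma+\sigma'$ we get
$$M=-\begin{pmatrix}0&\alpha\\\beta&0\end{pmatrix},\qquad
M^2=\begin{pmatrix}\alpha\beta&0\\0&\beta\alpha\end{pmatrix}=2+\sigma\sigma'+(\sigma\sigma')^{-1}.$$
The group generated by $\sigma$ and $\sigma'$ is finite, so it preserves a positive definite Hermitian form. For this form $\sigma$ and $\sigma'$ are self-adjoint, and hence $M$ is diagonalizable. In particular $\rk M=\rk M^2$, that is
$$\rk\alpha+\rk\beta=\rk(\alpha\beta)+\rk(\beta\alpha).$$
So these four ranks are all equal to $r_{ij}:=\dim E_i(T_j')$. The endomorphism $\alpha\beta$ is diagonalizable, and therefore $\tr(E_iE_j')=\tr(\alpha\beta)$ is a sum of exactly $r_{ij}$ non-zero numbers of the form $2+\zeta+\zeta^{-1}$, with $\zeta$ a root of unity.

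Such a number is an algebraic integer whose Galois conjugates are all real and positive. Their product is a positive integer, so their arithmetic mean is at least $1$. We now average the identity $\sum_{i,j}\tr(E_iE_j')=\dim T$ over the Galois group of a cyclotomic field containing all the roots of unity involved. This gives $\sum_{i,j}r_{ij}\leq\dim T$, and (a) applies.
\end{proof}

\begin{Notation}\label{local}
Let $J$ be the direct join of $Y_1,\dots,Y_r$, and also the direct join of $Z_1,\dots,Z_s$. Take a general point $p\in\wh J$ and one decomposition of $p$ of each kind. Both sum maps are \'etale over $p$. So on a small connected analytic neighborhood $\Omega\subset\wh J$ of $p$ the two decompositions extend to holomorphic maps $y_i:\Omega\to\wh Y_i$ and $z_j:\Omega\to\wh Z_j$ with
$$q=\sum_iy_i(q)=\sum_jz_j(q)\qquad\text{for all }q\in\Omega.$$
They identify $\Omega$ with open subsets of $\prod\wh Y_i$ and of $\prod\wh Z_j$. At each $q\in\Omega$ we have
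$$T:=T_q\wh J=\bigoplus_iT_i=\bigoplus_jT_j',\qquad T_i=T_{y_i(q)}\wh Y_i,\quad T_j'=T_{z_j(q)}\wh Z_j,$$
and the projections are $E_i=dy_i$ and $E_j'=dz_j$.
\end{Notation}

A common refinement of the two splittings of the tangent space always comes from a common refinement of the two joins.

\begin{Lemma}\label{integrate}
In Notation \ref{local}, assume that $T=\bigoplus_{i,j}(T_i\cap T_j')$ at every point of $\Omega$, and that all the $Y_i$ and $Z_j$ are indecomposable. Then $r=s$ and, after renumbering, $y_i=z_i$ and $Y_i=Z_i$ for all $i$.
\end{Lemma}
\begin{proof}
The space $T_{ij}=T_i\cap T_j'$ is the image of the idempotent $\omega_{ij}=E_iE_j'$, so it has constant dimension on $\Omega$. We regard $\omega_{ij}$ as a holomorphic $1$-form on $\Omega$ with values in $V$. Then $\sum_j\omega_{ij}=dy_i$ and $\sum_i\omega_{ij}=dz_j$.

We claim that each $\omega_{ij}$ is closed. Let $\xi$ and $\eta$ be local sections of $T_{ab}$ and $T_{a'b'}$, and set
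$$c_{ij}=d\omega_{ij}(\xi,\eta)=\xi(\omega_{ij}(\eta))-\eta(\omega_{ij}(\xi))-\omega_{ij}([\xi,\eta])\in V.$$
All the rows and columns of the matrix $(c_{ij})$ sum to zero, and $c_{ij}\in T_{ij}$ except possibly in the positions $(a,b)$ and $(a',b')$. Since the $T_{ij}$ are independent, a row or column whose entries lie in the respective $T_{ij}$ is zero. If $a=a'$, then all rows but one are zero, and the remaining one is zero by the column sums. The case $b=b'$ is symmetric. If $a\neq a'$ and $b\neq b'$, then
$$c_{ab}\in\Big(\bigoplus_{j\neq b}T_{aj}\Big)\cap\Big(\bigoplus_{i\neq a}T_{ib}\Big)=0,$$
and likewise $c_{a'b'}=0$. So again all rows are zero, and the claim is proved.

The maps $y_i$ and $z_j$ are homogeneous of degree one. Hence the pull-back of $\omega_{ij}$ under multiplication by a scalar $\lambda$ close to $1$ is $\lambda\omega_{ij}$. Cartan's formula for the Lie derivative along the Euler vector field then gives
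$$\omega_{ij}=dp_{ij},\qquad\text{where }p_{ij}(q)=E_iE_j'q.$$
Since $E_iq=y_i(q)$ and $E_j'q=z_j(q)$, we have $y_i=\sum_jp_{ij}$ and $z_j=\sum_ip_{ij}$.

The maps $y_i,z_j$ identify $\Omega$ with an analytic open subset of an irreducible component of the fiber product $\prod\wh Y_i\times_{\wh J}\prod\wh Z_j$. On this component $p_{ij}$ is a rational map, homogeneous of degree one. The closure $P_{ij}\subset V$ of its image is thus an irreducible cone, of dimension $\rk(dp_{ij})=\dim T_{ij}$. The cone $\wh Y_i$ is contained in the closure of $\sum_jP_{ij}$, which is irreducible of dimension at most $\sum_j\dim T_{ij}=\dim\wh Y_i$. So $Y_i$ is the direct join of the projectivizations of the non-zero $P_{ij}$.

As $Y_i$ is indecomposable, for each $i$ there is exactly one $j$ with $p_{ij}\neq 0$. In the same way, for each $j$ there is exactly one such $i$. For these pairs $y_i=p_{ij}=z_j$ and $\wh Y_i=P_{ij}=\wh Z_j$.
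\end{proof}

We obtain an analogue for joins of the Krull--Schmidt theorem.

\begin{Proposition}\label{KS}
In Notation \ref{local}, assume that all the $Y_i$ and $Z_j$ are indecomposable, and that the join of $J$, $Y_i$ and $Z_j$ is direct for all $i,j$. Then $r=s$ and, after renumbering, $y_i=z_i$ and $Y_i=Z_i$ for all $i$.
\end{Proposition}
\begin{proof}
Fix $q_0\in\Omega$ and two indices $i,j$. On the germ of $\wh J\times\wh Y_i\times\wh Z_j$ at the smooth point $a=(q_0,y_i(q_0),z_j(q_0))$ consider the maps
\begin{align*}
g(q,u,u')&=\big(q-y_i(q)+u,\ y_i(q),\ u'\big),\\
g'(q,u,u')&=\big(q-z_j(q)+u',\ u,\ z_j(q)\big).
\end{align*}
If we view $\Omega$ as an open subset of $\prod_l\wh Y_l$, then $g$ exchanges the two factors $\wh Y_i$. So $g$ is a well defined involution fixing $a$, and the same holds for $g'$. Both preserve the map $(q,u,u')\mapsto q+u+u'$, which is generically finite by hypothesis. By Lemma \ref{order} the germ $gg'$ has finite order.

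The differentials of $g$ and $g'$ at $a$ are the involutions $\sigma$ and $\sigma'$ of Lemma \ref{linalg}. Hence $T=\bigoplus(T_i\cap T_j')$ at $q_0$. Since $q_0$ is arbitrary, Lemma \ref{integrate} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainC}]
Apply Proposition \ref{KS} with $s=r$ and $Z_j=Y_j$.
\end{proof}

The easy implication in Theorem \ref{mainB} is the argument of \cite[Proposition 2.11]{MM24}, which works for arbitrary joins.

\begin{Lemma}\label{swap}
Let $h\geq 2$, and let $X$ be non-degenerate and $(h+1)$-direct. If $X$ is a join, then it is not $h$-identifiable.
\end{Lemma}
\begin{proof}
Let $X=J(Y,Z)$. For general $y_i\in\wh Y$ and $z_i\in\wh Z$, the vectors $y_i+z_i$, with $i=1,\dots,h$, are general points of $\wh X$. Replacing the first two by $y_1+z_2$ and $y_2+z_1$ gives another decomposition of their sum, which is not a permutation of the first.
\end{proof}

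\begin{proof}[Proof of Theorem \ref{mainB}]
By induction on the dimension, $X$ is a direct join of indecomposable varieties. Suppose that $Y$ is a factor in one such expression and $Z$ is a factor in another. The join of $X$, $Y$ and $Z$ is direct, because $X$ is $3$-direct. By Proposition \ref{KS} the two expressions coincide up to order.

Let $Y_1,\dots,Y_s$ be the distinct factors, with multiplicities $r_1,\dots,r_s$. Let $1\leq k\leq h$. Since $X$ is $(k+2)$-direct, Theorem \ref{mainC} applies to the collection consisting of $kr_c$ copies of each $Y_c$. So the sum map of $\prod_c\wh Y_c^{\,kr_c}$ has degree $\prod_c(kr_c)!$ onto its image. For $k=h$ this map is the composition of the $h$-th power of the map for $k=1$ with the sum map of $\wh X^h$. The latter has therefore degree $\prod_c(hr_c)!/(r_c!)^h$, and the formula follows from Remark \ref{degree}.

If $X$ is not a join, then $s=r_1=1$ and the $h$-secant degree is one. The converse is Lemma \ref{swap}.
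\end{proof}

\begin{Remark}\label{sharp}
Let $r\geq 2$. Take for $Y_1=Y_2$ a variety as in Theorem \ref{mainA}, and for $Y_3,\dots,Y_r$ twisted cubics, in such a way that the spans of $Y_2,\dots,Y_r$ are independent. These varieties have non-degenerate Gauss map, so they are indecomposable. The join $J(Y_1,\dots,Y_r,Y_i)$ is direct for every $i$, but the conclusion of Theorem \ref{mainC} fails.
\end{Remark}

\section{Tangential projections and contact loci}\label{sec4}

In this section $h\geq 2$, and $X$ is irreducible, non-degenerate and $(h+1)$-direct. For a tuple $S=(x_2,\dots,x_h)$ of smooth points of $\wh X$ we set
$$W_S=T_{x_2}+\dots+T_{x_h}.$$
A general $(h-1)$-tangential projection is the projection of $X$ from $\p(W_S)$, with $S$ general. The $h$-tangential contact locus of general points $x_1,\dots,x_h$ is obtained by taking the closure of the locus of smooth points $[x]\in X$ with $T_x\subset\sum_iT_{x_i}$, and keeping the components that contain one of the $[x_i]$.

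We will repeatedly replace one point $x_l$ of $S$ by a new point $u$, and we denote the resulting tuple by $S'$. If $x,S,u$ are general, the $h+1$ tangent spaces are independent, so
\begin{equation}\label{replace}
W_S\cap W_{S'}=\bigoplus_{i\neq 1,l}T_{x_i},\qquad
(T_x+W_S)\cap(T_x+W_{S'})=T_x\oplus\bigoplus_{i\neq 1,l}T_{x_i}.
\end{equation}

The birationality of tangential projections is known for varieties that are not weakly defective, see for instance \cite{BF04}. Here non-defectiveness is enough.

\begin{Proposition}\label{tau}
For general $S$ the projection $\wh X\to V/W_S$ is birational onto its image.
\end{Proposition}
\begin{proof}
The map $(x,S)\mapsto(x\bmod W_S,\,S)$ is generically finite. Suppose that its degree is greater than one, and take two points $(x_0,S_0)\neq(x_0',S_0)$ in a general fiber. The sheets through them give a holomorphic family, parametrized by $S$ near $S_0$, of local biholomorphisms $\rho_S$ of $\wh X$ with
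$$\rho_{S_0}(x_0)=x_0',\qquad \rho_S(x)-x\in W_S.$$
Fix $l$, and let $u_0$ be the point of $S_0$ with index $l$. The map
$$g(x,S,u)=\big(\rho_{S'}^{-1}\rho_S(x),\ S,\ u\big)$$
is a germ of biholomorphism of $\wh X^{h+1}$ fixing $(x_0,S_0,u_0)$. It preserves the rational map $(x,S,u)\mapsto(x\bmod(W_S+T_u),\,S,\,u)$, which is generically finite because $X$ is $(h+1)$-direct. By Lemma \ref{order} the germ $g$ has finite order.

On the other hand, $g$ preserves $(S,u)$ and is the identity on the slice $(S,u)=(S_0,u_0)$. So its differential at the fixed point is unipotent, and hence trivial. A germ of finite order with trivial differential is the identity, as one sees from the lowest order term of $g-\mathrm{id}$. Thus $\rho_S=\rho_{S'}$, and $\rho_S(x)-x\in W_S\cap W_{S'}$. This holds for every $l$, so (\ref{replace}) gives $\rho_S(x)=x$ for general $S$. This contradicts $x_0\neq x_0'$.
\end{proof}

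Let $\II_x:T_x\times T_x\to V/T_x$ be the second fundamental form of $\wh X$, and set
$$K(x;S)=\{v\in T_x\ |\ \II_x(v,T_x)\subset(T_x+W_S)/T_x\}.$$
For general $(x,S)$ this is the kernel of the differential of $x\mapsto T_x+W_S$. By generic smoothness it is the tangent space at $x$ to the cone over the contact locus. So it has dimension $\gamma_h+1$, and it contains $x$.

Let $p=x_1+\dots+x_h$ be a general point of the cone over $\sec_h(X)$, and put $K_i=K(x_i;(x_l)_{l\neq i})$. The tangent space at $p$ is $T=\bigoplus T_{x_i}$, and the second fundamental form at $p$ is the direct sum of the forms $\II_{x_i}$ modulo $T$. Hence the kernel of the differential of the Gauss map at $p$ is
\begin{equation}\label{K}
K(p)=K_1\oplus\dots\oplus K_h.
\end{equation}
In particular the right hand side does not depend on the decomposition of $p$. The closure of a general fiber of the Gauss map of a projective variety is a linear space \cite[Theorem I.2.3]{Za93}. So the Gauss fiber through $p$ is an open subset of $K(p)$.

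Linearity of the contact loci was obtained in \cite[Lemma 3.5]{BBC18} when $\gamma_h=\gamma_{h+1}$. The symmetry of $\II_x$ allows us to drop this assumption.

\begin{Proposition}\label{linear}
For general $(x,S)$ the component through $[x]$ of the contact locus is the linear space $\p(K(x;S))$. If $\gamma_h>\gamma_1$, then a general Gauss fiber of $X$ lies in infinitely many $(\gamma_1+1)$-planes contained in $X$.
\end{Proposition}
\begin{proof}
Let $v\in K(x;S)$ and $v'\in K(x;S')$. Since $\II_x$ is symmetric, $\II_x(v,v')$ lies in both $(T_x+W_S)/T_x$ and $(T_x+W_{S'})/T_x$. By (\ref{replace}), for general $u$,
$$\II_x\big(K(x;S),K(x;S')\big)\subset\Big(T_x\oplus\bigoplus_{i\neq 1,l}T_{x_i}\Big)\Big/T_x.$$
As $(x,S)$ is general, $K(x;S')$ tends to $K(x;S)$ when $u$ tends to $x_l$. So the same inclusion holds with $S'=S$. Intersecting over all $l$ we obtain
\begin{equation}\label{isotropic}
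\II_x\big(K(x;S),K(x;S)\big)=0.
\end{equation}

Let $\Gamma$ be the germ at $x$ of the cone over the contact locus, and let $p=x+x_2+\dots+x_h$. For $y\in\Gamma$ the point $y+x_2+\dots+x_h$ lies in the Gauss fiber through $p$. Hence $\Gamma\subset K(p)$, and (\ref{K}) at this point gives $K(p)\cap T_y=K(y;S)=T_y\Gamma$. Let $v,w$ be vector fields on $\Gamma$. The derivative of $w$ along $v$ at $y$ lies in $K(p)$, and by (\ref{isotropic}) it lies in $T_y$. So it is tangent to $\Gamma$. Thus the tangent space of $\Gamma$ is constant, and $\Gamma$ is open in $K(x;S)$.

The linear space $K(x;S)\subset\wh X$ contains the cone $\ker\II_x$ over the Gauss fiber. Suppose that $\gamma_h>\gamma_1$, and that this fiber lies in finitely many $(\gamma_1+1)$-planes of $X$. Then $\p(K(x;S))$ is one of them, so it does not depend on the general tuple $S$. Applying (\ref{replace}) for every $l$ we get $\II_x(K(x;S),T_x)=0$. This means that $\gamma_h=\gamma_1$, a contradiction.
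\end{proof}

When $\gamma_h=\gamma_1$ the involutions of Section \ref{sec3} descend to the family of Gauss fibers. There their finiteness can be checked with only one additional point.

\begin{Proposition}\label{equal}
If $\gamma_h=\gamma_1$ and $X$ is indecomposable, then $X$ is $h$-identifiable.
\end{Proposition}
\begin{proof}
We use Notation \ref{local} for two decompositions of a general point of the cone over $\sec_h(X)$, with all the $Y_i$ and $Z_j$ equal to $X$. We take $\Omega$ so small that all its points are general. By Lemma \ref{integrate} it is enough to show that $T=\bigoplus(T_i\cap T_j')$ at any given $q_0\in\Omega$.

Let $B$ be the closure, in the Grassmannian, of the family of general Gauss fibers of $X$. For $t\in B$ let $L_t\subset\wh X$ be the corresponding vector subspace. For general $t$ let $\mathbb T_t$ be the tangent space to $\wh X$ along $L_t$. Since all the $L_t$ lie in $\wh X$, a tangent vector to $B$ at a general point $t$, seen as a linear map $L_t\to V/L_t$, has image in $\mathbb T_t/L_t$.

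Taking the Gauss fibers through the $y_i(q)$, or through the $z_j(q)$, defines two submersions $\Omega\to B^h$. Let $t=(t_1,\dots,t_h)$ and $t'=(t_1',\dots,t_h')$ be the images of $q_0$. Since $\gamma_h=\gamma_1$, formula (\ref{K}) shows that both differentials have kernel $K(q)$. So the submersions differ by a biholomorphism of germs $\Phi:(B^h,t)\to(B^h,t')$. Whenever $s'=\Phi(s)$ we have
\begin{equation}\label{Phi}
\sum_iL_{s_i}=\sum_jL_{s_j'},\qquad \sum_i\mathbb T_{s_i}=\sum_j\mathbb T_{s_j'}.
\end{equation}
Through $d\Phi$ the tangent space $U$ of $B^h$ at $t$ gets two decompositions $U=\bigoplus U_i=\bigoplus U_j'$.

\smallskip
\emph{Step 1: $U=\bigoplus(U_i\cap U_j')$.} Fix $i,j$, and consider the germ of $B^h\times B\times B$ at $(t,t_i,t_j')$, with points $(s,u,u')$. Let $g$ be the involution that exchanges $u$ with $s_i$. Let $g'$ be the involution that applies $\Phi$ to $s$, exchanges $u'$ with $\Phi(s)_j$, and then applies $\Phi^{-1}$.

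Take a general $(s,u)$ close to $(t,t_i)$, and set
$$\Lambda=L_{s_1}+\dots+L_{s_h}+L_u,\qquad \Sigma=\{b\in B\ |\ L_b\subset\Lambda\}.$$
In the Pl\"ucker embedding $\Sigma$ is a linear section of $B$. By B\'ezout's theorem \cite[Example 12.3.1]{Fu98} it has at most $D=\deg B$ irreducible components, and hence at most $D$ isolated points. Since $X$ is $(h+1)$-direct, we have $\mathbb T_b\cap\Lambda=L_b$ for $b\in\{s_1,\dots,s_h,u\}$. So $\Sigma$ has no non-zero tangent vector at these points, and they are isolated.

By (\ref{Phi}), a tuple in the domain of $\Phi$ lies in $\Sigma^h$ if and only if its image does. Being a homeomorphism, $\Phi$ matches isolated points of $\Sigma^h$ with isolated points of $\Sigma^h$. These are exactly the tuples of isolated points of $\Sigma$. It follows that all the entries of $(s,u,\Phi(s)_j)$, and of its iterates under $gg'$, are isolated points of $\Sigma$. So this point is fixed by $(gg')^d$, where $d=(D^{h+2})!$.

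Therefore $(gg')^d$ is the identity on the submanifold $\{u'=\Phi(s)_j\}$. By symmetry it is the identity on $\{u=s_i\}$. The tangent spaces of these two submanifolds span $U\oplus U_i\oplus U_j'$, so the differential of $gg'$ has finite order. Step 1 now follows from Lemma \ref{linalg} (b). The same argument applies at all points close to $t$, and the dimensions of the $U_i\cap U_j'$, being ranks of idempotents, are locally constant.

\smallskip
\emph{Step 2: $T=\bigoplus(T_i\cap T_j')$.} Fix $i$, and let $F$ be the germ at $t$ of $\{s\in B^h\ |\ s_l=t_l\text{ for }l\neq i\}$. By Step 1 the $j$-th component of $\Phi$ has constant rank $\dim(U_i\cap U_j')$ on $F$. Its image is thus a germ of manifold $F_j$, and $\sum_j\dim F_j=\dim F$. Since $\Phi$ is an immersion, it restricts to an isomorphism of germs $F\to F_1\times\dots\times F_h$.

Put $W=\sum_{l\neq i}T_l$, and for $b\in F_j$ let $D_j(b)=(\mathbb T_b+W)/W$. Any $(b_1,\dots,b_h)\in\prod F_j$ equals $\Phi(s)$ for some $s\in F$, and then (\ref{Phi}) gives
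\begin{equation}\label{mixed}
\sum_jD_j(b_j)=(\mathbb T_{s_i}+W)/W,\quad\text{a space of dimension }n+1.
\end{equation}
Take $s\in F$ general. Since $X$ is $(h+1)$-direct, the spaces $\sum_lD_l(b_l)$ and $\sum_lD_l(t_l')$ meet only in zero. Now apply (\ref{mixed}) to the tuple obtained from $t'$ by replacing $t_j'$ with $b_j$. We get
$$\dim D_j(b_j)+\dim\sum_{l\neq j}D_l(t_l')=n+1=\dim\sum_lD_l(t_l').$$
By semicontinuity $\dim D_j(t_j')\leq\dim D_j(b_j)$. Hence $D_j(t_j')$ meets $\sum_{l\neq j}D_l(t_l')$ only in zero. As this holds for all $j$, the sum $\sum_jD_j(t_j')$ is direct.

Finally, $D_j(t_j')\cong E_i(T_j')$. So $\sum_j\dim E_i(T_j')=n+1$ for every $i$, and we conclude by Lemma \ref{linalg} (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainD}]
Part (a) is Proposition \ref{tau}. Part (b) and the criterion for $\gamma_h=\gamma_1$ are Proposition \ref{linear}. Part (c) follows from Proposition \ref{equal} and Lemma \ref{swap}. If the criterion fails, then infinitely many lines of $X$ pass through a general point. For $n\leq 2$ this forces $X$ to be a plane, which is not $(h+1)$-direct.
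\end{proof}

\begin{Remark}\label{gap}
Let $X$ be as in Theorem \ref{mainA}. It is not a join, so Theorem \ref{mainD} gives $\gamma_2>\gamma_1=0$, and its $2$-tangential contact locus consists of two disjoint linear spaces of positive dimension. The proof of Statement \ref{MM} in \cite{MM24}, following \cite[Lemma 17]{CM23}, deduces from such a reducible contact locus that the next secant map has positive dimensional fibers. This is the step that fails.

Moreover, by Theorem \ref{mainD} (a) a general tangential projection of $X$ is birational. So $X$ is also a counterexample, with $h=2$, to the amended Bronowski conjecture \cite[Conjecture 1.4]{MM24} and to \cite[Corollary 1.6]{MM24}.
\end{Remark}

\section{Applications to tensors and forms}\label{sec5}

By Theorem \ref{mainB}, whenever Statement \ref{MM} has been used to obtain $h$-identifiability, the variety is at least $(h-1)$-identifiable. For Segre--Veronese varieties nothing is lost.

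\subsection*{Segre--Veronese varieties}
Let $X$ be the image of $\p^{n_1}\times\dots\times\p^{n_r}$ under the embedding given by $\mathcal O(d_1,\dots,d_r)$. Recall that a linear space of positive dimension in $X$ lies in a copy of a factor $\p^{n_a}$ with $d_a=1$, obtained by fixing the other coordinates.

\begin{proof}[Proof of Theorem \ref{mainE}]
We may assume that $h\geq 2$. The Gauss map of $X$ is non-degenerate, so $X$ is not a join. If $\gamma_h=0$ we conclude by Theorem \ref{mainD} (c).

Suppose that $\gamma_h>0$. By Proposition \ref{linear} the space $\p(K(x;S))$ is contained in $X$, so it lies in a copy of a linearly embedded factor $\p(A)$. As $\wh X^h$ is irreducible, this factor is the same for all general $(x,S)$. Write the points of $\wh X$ as $a\otimes y$, with $a\in A$ and $y$ in the cone over the product of the remaining factors. Then
$$K(a\otimes y;S)\subset A\otimes y\subset T_{a\otimes y}.$$

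Let $p=\sum_ia_i\otimes y_i=\sum_ja_j'\otimes y_j'$ be two decompositions of a general point. By (\ref{K}) we have $a_j'\otimes y_j'\in K(p)\subset\sum_iA\otimes y_i$, and so $y_j'=\sum_ic_iy_i$ for some scalars $c_i$. Say that $c_1\neq 0$. The points $a_1\otimes y_1$ and $c_1^{-1}a_1\otimes y_j'$ of $\wh X$ are congruent modulo $\sum_{i\geq 2}T_{a_i\otimes y_i}$. By Proposition \ref{tau} they coincide, since $a_1\otimes y_1$ is general.

Hence each $A\otimes y_j'$ is one of the spaces $A\otimes y_i$. The $A\otimes y_i$ are independent, and so are the $A\otimes y_j'$. Therefore the two decompositions agree up to order.
\end{proof}

\subsection*{Tangential varieties}
The uniqueness in Theorem \ref{mainB} makes it easy to rule out joins in the presence of a group action. We illustrate this on a classical variety with degenerate Gauss map.

\begin{Corollary}\label{tangential}
Let $d\geq 4$, $h\geq 2$ and $(h+2)(2k+1)\leq\binom{k+d}{d}$. Let $\ell_i,m_i$ be general linear forms in $k+1$ variables. Then
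$$\ell_1^{d-1}m_1+\dots+\ell_h^{d-1}m_h$$
has only one expression as a sum of $h$ forms of type $\ell^{d-1}m$, up to the order of the summands.
\end{Corollary}
\begin{proof}
The forms $\ell^{d-1}m$ make up the cone over the tangential variety $X$ of the Veronese variety $V^k_d$, and $\dim X=2k$. By the main theorem of \cite{AV18}, for $d\geq 4$ all the secant varieties of $X$ have the expected dimension. So Theorem \ref{mainB} applies.

Suppose that $X$ is not $h$-identifiable. Then it is a direct join of at least two indecomposable varieties. By uniqueness, each of them is invariant under the connected group $GL_{k+1}$. The only proper non-empty invariant subvariety of $X$ is $V^k_d$, so $X$ contains $\sec_2(V^k_d)$. This is impossible, because a sum of two general $d$-th powers has no multiple factor.
\end{proof}

\end{document}
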